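\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rplus}{\R^+}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\expe}{\mathrm{e}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Elementary estimates for matrix coefficients]{Elementary proofs of estimates for matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruno, Cowling, Nicola and Tabacco showed that the matrix coefficients of the nontrivial irreducible unitary representations of $\mathrm{SL}(2,\R)$, and those of the metaplectic representation, decay uniformly in the vectors once they are averaged over the maximal compact subgroup.
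We give short proofs of their estimates, with explicit constants.
The principal series, which is the hardest case, is treated by an algebraic identity and one integration by parts.
The discrete series and the metaplectic representation are treated by the rotation invariance of a Gaussian measure.
For the metaplectic representation, and for the resulting dispersive estimate for the free Schr\"odinger equation, we obtain the best constants.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\pi$ is a unitary representation of $G \coloneqq \mathrm{SL}(2,\R)$ on a Hilbert space $\Hil_\pi$, and that $\xi,\eta\in\Hil_\pi$.
We are concerned with the decay of the matrix coefficient $\langle\pi(\cdot)\xi,\eta\rangle$.
Put
\[
a_r \coloneqq \begin{pmatrix} \expe^{-r} & 0 \\ 0 & \expe^{r} \end{pmatrix}
\qquad\text{and}\qquad
k_\theta \coloneqq \begin{pmatrix} \cos\theta & \sin\theta \\ -\sin\theta & \cos\theta \end{pmatrix},
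\]
and let $K$ be the group of all the rotations $k_\theta$.
The double cosets $Ka_rK$, where $r\geq0$, exhaust $G$.

Bruno, Cowling, Nicola and Tabacco \cite{BCNT} proved that
\begin{equation}\label{eq:main}
\left( \int_K\int_K \left| \langle \pi(k a_r k')\xi,\eta\rangle \right|^2 \dd k \dd k' \right)^{1/2}
\leq B_\pi(r) \, \|\xi\| \, \|\eta\|
\end{equation}
for all $\xi,\eta\in\Hil_\pi$ and all $r\in\Rplus$, where
\begin{equation}\label{eq:B}
B_\pi(r) \coloneqq
\begin{cases}
C_1 (1+|s|^{-1}) \, \expe^{-r} & \text{for the principal series $\pi_{is/2,\epsilon}$, $s \neq 0$}, \\
C_2 \, |\lambda|^{-1} \expe^{-(1-2|\lambda|)r} & \text{for the complementary series $\pi_{\lambda,0}$}, \\
(\cosh r)^{-1} & \text{for the discrete series $\pi^\pm_\ell$},
\end{cases}
\end{equation}
and $C_1$ and $C_2$ are absolute constants.
They also proved an analogue for the metaplectic representation.
We shall give simpler proofs of these results, with $C_1=7$ and $C_2=1$.
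First we recall what is known.

The three series were constructed by Bargmann \cite{Bargmann}, who determined the asymptotic behaviour of the coefficient formed from any two fixed eigenvectors of $K$.
The content of \eqref{eq:main} is a bound that does not depend on the eigenvectors.
Uniform bounds of an integral kind go back to Kunze and Stein \cite{KS}.
For tempered representations, uniform pointwise bounds of order $(1+r)\expe^{-r}$ may be found in Cowling, Haagerup and Howe \cite{CHH} and in Howe and Tan \cite{HT}.
More recently, Cowling \cite{Cowling} established \eqref{eq:main} for general semisimple groups, with a positive spherical function in place of $B_\pi$.
This covers the complementary series, but for the principal series it again gives $(1+r)\expe^{-r}$.

Removing the factor $1+r$ requires cancellation in an oscillatory integral, and the only earlier proof that we know is that of \cite{BCNT}.
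There the integral is truncated, its amplitude is replaced by a constant, the zeros of the second derivative of the phase are counted, and van der Corput's lemma is applied.
The set where the phase is nearly stationary is then measured, in several cases according to the signs of the $K$-types.

We start from the same integral, but need none of these steps.
The new observation is that its amplitude $\alpha$ and its phase $\phi$ are related by
\[
\phi' = \sigma\alpha^2(1+u), \qquad\text{where $\sigma$ is constant and $u''=u$}.
\]
The $K$-types enter only through $u$, and the differential equation is all that we need to know about $u$.
The identity $1+u^2=(1+u)^2-2u$ then permits a single integration by parts over the whole line, stationary points included.

For the discrete series, the proof in \cite{BCNT} passes from Bargmann's hypergeometric formulae to Jacobi polynomials, and then quotes a bound that comes from the representations of $\mathrm{SU}(2)$; see \cite{KKT,Vilenkin}.
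We reach the underlying rotation by one substitution in Cauchy's formula.
This link between $\mathrm{SU}(1,1)$ and $\mathrm{SU}(2)$ is also known in quantum optics, as partial time reversal \cite{CC,CJ}.
For the metaplectic representation, \cite{BCNT} uses Wigner distributions and uniform asymptotics of Laguerre functions.
We use a Gaussian integral and another rotation instead.
The closest work here is that of Varr\'o \cite{Varro}, who expressed the relevant coefficients by spherical harmonics; in those terms, our Lemma \ref{lem:hermite} is a case of the addition theorem.
The arguments for the complementary series and for averaging over $K$ are essentially those of \cite{BCNT}, and we include them in full.
We quote only the standard constructions of the representations.

The paper is arranged as follows.
Pointwise bounds for the principal and complementary series are proved in Section 2, and for the discrete series in Section 3.
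Section 4 converts them into \eqref{eq:main}.
Section 5 deals with the metaplectic representation and the Schr\"odinger equation.

Haar measures on compact groups have total mass $1$; using Lebesgue measure in the two angles would multiply the left side of \eqref{eq:main} by $2\pi$.
The set $\N$ contains $0$.
References to statements in \cite{BCNT} follow the arXiv version.

\section{The principal and complementary series}

Let $v_\theta$ be the row vector $(\cos\theta,\sin\theta)$, and fix $\zeta\in\C$ and $\epsilon\in\{0,1\}$.
Consider the smooth functions $f$ on $\R^2\setminus\{0\}$ that are positively homogeneous of degree $2\zeta-1$ and satisfy $f(-v)=(-1)^\epsilon f(v)$.
The group $G$ acts on them by $\pi_{\zeta,\epsilon}(x)f(v) \coloneqq f(vx)$.
For $\mu\in2\Z+\epsilon$, let $f_\mu$ be the function of this kind for which $f_\mu(v_\theta)=\expe^{i\mu\theta}$, and put
\[
\hat f(\mu) \coloneqq \frac{1}{2\pi}\int_{-\pi}^{\pi} f(v_\theta)\, \expe^{-i\mu\theta} \dd\theta .
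\]

The \emph{principal series} is the case where $\zeta=is/2$ and $s\in\R$.
The \emph{complementary series} is the case where $\zeta=\lambda$ is real, $0<|\lambda|<1/2$ and $\epsilon=0$.
In both cases there are positive numbers $d_\mu$, all equal to $1$ in the first case, such that the inner product
\[
\langle f,g\rangle \coloneqq \sum_\mu d_\mu \, \hat f(\mu) \, \overline{\hat g(\mu)}
\]
is invariant under $G$; see \cite{ACD,Bargmann}.
The vectors $e_\mu \coloneqq d_\mu^{-1/2}f_\mu$ are an orthonormal basis of the completion, and $\pi_{\zeta,\epsilon}(k_\theta)e_\mu=\expe^{i\mu\theta}e_\mu$.
Moreover, for all $r\in\R$,
\begin{equation}\label{eq:coefficient}
\langle\pi_{\zeta,\epsilon}(a_r)e_\mu,e_\nu\rangle = \Bigl(\frac{d_\nu}{d_\mu}\Bigr)^{1/2} M_{\mu,\nu}(r),
\end{equation}
where
\begin{equation}\label{eq:M}
M_{\mu,\nu}(r) \coloneqq \frac{1}{2\pi}\int_{-\pi}^{\pi} f_\mu(v_\theta a_r)\,\expe^{-i\nu\theta}\dd\theta .
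\end{equation}

Take $r\in\Rplus$, and write $v_\theta a_r=\expe^{\psi}v_{\tilde\theta}$.
The integrand in \eqref{eq:M} has period $\pi$, and changing the sign of $\theta$ preserves $\psi$ and changes the sign of $\tilde\theta$.
Hence
\[
M_{\mu,\nu}(r)=\frac{2}{\pi}\int_0^{\pi/2}\expe^{(2\zeta-1)\psi}\cos(\mu\tilde\theta-\nu\theta)\dd\theta .
\]
As in \cite{BCNT}, we substitute $\tan\theta=\expe^{y-r}$.
Then $\tan\tilde\theta=\expe^{y+r}$ and $\mathrm{d}\theta=\mathrm{d}y/(2\cosh(y-r))$, so
\begin{equation}\label{eq:integral}
M_{\mu,\nu}(r)=\frac{2}{\pi}\,\expe^{-r}\int_\R \alpha \, \expe^{2\zeta\psi}\cos\omega \dd y,
\end{equation}
where
\begin{gather*}
\alpha(y) \coloneqq \frac{\expe^r}{2(\cosh(y+r)\cosh(y-r))^{1/2}},
\qquad
\psi(y)=\frac12\log\frac{\cosh(y+r)}{\cosh(y-r)}, \\
\omega(y) \coloneqq \mu\arctan\expe^{y+r}-\nu\arctan\expe^{y-r}.
\end{gather*}
The derivatives of $\psi$ and $\omega$ both have the denominator $\cosh(y+r)\cosh(y-r)$, and indeed
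\begin{equation}\label{eq:derivatives}
\psi'=(1-\expe^{-4r})\,\alpha^2,
\qquad
\omega'=2\expe^{-2r}\bigl(\mu\cosh(y-r)-\nu\cosh(y+r)\bigr)\,\alpha^2 .
\end{equation}

Next, $\alpha(y)=p(r+y)\,p(r-y)$, where $p(y) \coloneqq (1+\expe^{-2y})^{-1/2}$.
The function $p$ increases from $0$ to $1$, and $p'=p(1-p^2)$.
Since $1-ab\leq(1-a)+(1-b)$ when $a,b\in[0,1]$, both $\alpha(1-\alpha^2)$ and $|\alpha'|$ are at most $p'(r+y)+p'(r-y)$.
Therefore
\begin{equation}\label{eq:amplitude}
0<\alpha\leq\min\{1,\expe^{r-|y|}\},
\qquad
\int_\R(\alpha-\alpha^3)\dd y\leq2,
\qquad
\int_\R|\alpha'|\dd y\leq2 .
\end{equation}

\subsection{The principal series}

The following is \cite[Theorem 2.1]{BCNT}, with an explicit constant.

\begin{theorem}\label{thm:principal}
Suppose that $s\in\R\setminus\{0\}$, $\epsilon\in\{0,1\}$ and $\mu,\nu\in2\Z+\epsilon$. Then
\[
\left|\langle\pi_{is/2,\epsilon}(a_r)e_\mu,e_\nu\rangle\right| \leq 7\Bigl(1+\frac{1}{|s|}\Bigr)\expe^{-r}
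\qquad\forall r\in\Rplus.
\]
\end{theorem}

\begin{proof}
The left side is at most $1$, so only the case $r\geq1$ needs proof.
By \eqref{eq:integral}, it is enough to bound the two integrals
\[
I \coloneqq \int_\R\alpha\,\expe^{i\phi}\dd y,
\qquad\text{where}\quad \phi \coloneqq s\psi\pm\omega .
\]
Put $\sigma \coloneqq s(1-\expe^{-4r})$.
By \eqref{eq:derivatives}, $\phi'=\sigma\alpha^2(1+u)$, where $u$ is a real linear combination of $\cosh(y-r)$ and $\cosh(y+r)$.
In particular, $u''=u$.
We claim that this forces
\begin{equation}\label{eq:claim}
\int_\R\frac{\max\{|u|,|u'|\}}{1+u^2}\dd y\leq\pi .
\end{equation}

Let us grant this for the moment, and put $w \coloneqq (1+u)/(1+u^2)$.
Since $(1+u)w=1+2u/(1+u^2)$,
\begin{equation}\label{eq:identity}
\alpha=(\alpha-\alpha^3)-\frac{2u\,\alpha^3}{1+u^2}+\frac{\alpha w}{\sigma}\,\phi' .
\end{equation}
Multiply by $\expe^{i\phi}$ and integrate.
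The first two terms contribute at most $2$ and $2\pi$, by \eqref{eq:amplitude} and \eqref{eq:claim}.
We integrate the third term by parts, using the bounds
\[
|w|\leq\frac32
\qquad\text{and}\qquad
|w'|=\frac{|1-u^2-2u|}{(1+u^2)^2}\,|u'|\leq\frac{2|u'|}{1+u^2}\,.
\]
There are no boundary terms, as $\alpha$ vanishes at infinity.
By \eqref{eq:amplitude} and \eqref{eq:claim} again,
\[
|I|\leq2+2\pi+\frac{1}{|\sigma|}\int_\R|(\alpha w)'|\dd y
\leq2+2\pi+\frac{3+2\pi}{|\sigma|}
\leq\frac{10}{1-\expe^{-4}}\Bigl(1+\frac1{|s|}\Bigr).
\]
This gives the theorem, because $20/(\pi(1-\expe^{-4}))<7$.

To prove \eqref{eq:claim}, we may suppose that $u$ is not identically $0$, so that $u$ and $u'$ have no common zero.
The function $u^2-(u')^2$ is constant.
If it is at most $0$, then $u'$ never vanishes, and the integrand is $|(\arctan u)'|$.
If it is positive, then $u''=u$ never vanishes, and the integrand is at most $|u''|/(1+(u')^2)$, that is, $|(\arctan u')'|$.
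Either way, the integral is at most the variation of a monotone function with values in $(-\pi/2,\pi/2)$.
\end{proof}

\subsection{The complementary series}

No cancellation is needed here.
The weights $d_\mu$ are eliminated by taking a geometric mean, as in the proof of \cite[Theorem 2.2]{BCNT}.

\begin{theorem}\label{thm:complementary}
Suppose that $0<|\lambda|<1/2$ and $\mu,\nu\in2\Z$. Then
\[
\left|\langle\pi_{\lambda,0}(a_r)e_\mu,e_\nu\rangle\right|\leq\frac{1}{|\lambda|}\,\expe^{-(1-2|\lambda|)r}
\qquad\forall r\in\Rplus.
\]
\end{theorem}

\begin{proof}
From \eqref{eq:M}, $|M_{\mu,\nu}(\pm r)|\leq M_{0,0}(\pm r)$, and translating $\theta$ by $\pi/2$ shows that $M_{0,0}(-r)=M_{0,0}(r)$.
By unitarity and \eqref{eq:coefficient},
\begin{align*}
\left|\langle\pi_{\lambda,0}(a_r)e_\mu,e_\nu\rangle\right|^2
&=\langle\pi_{\lambda,0}(a_r)e_\mu,e_\nu\rangle\,\langle\pi_{\lambda,0}(a_{-r})e_\nu,e_\mu\rangle \\
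&=M_{\mu,\nu}(r)\,M_{\nu,\mu}(-r)\leq M_{0,0}(r)^2 .
\end{align*}
Now $\alpha$ is even and $\psi$ is odd.
Further, $0<\psi'<1$ and $\psi$ tends to $r$ at $+\infty$, so $0\leq\psi(y)\leq\min\{y,r\}$ when $y\geq0$.
Thus \eqref{eq:integral} and \eqref{eq:amplitude} give
\begin{align*}
M_{0,0}(r)
&\leq\frac4\pi\,\expe^{-r}\left(\int_0^r\cosh(2\lambda y)\dd y+\cosh(2\lambda r)\int_r^{\infty}\expe^{r-y}\dd y\right) \\
&\leq\frac4\pi\Bigl(\frac{1}{4|\lambda|}+1\Bigr)\expe^{-(1-2|\lambda|)r}
\leq\frac{3}{\pi|\lambda|}\,\expe^{-(1-2|\lambda|)r}. \qedhere
\end{align*}
\end{proof}

\subsection{Optimality}

We have not tried to minimise the constants in these two theorems.
When $\epsilon=0$, the factor $1+|s|^{-1}$ has the correct order of magnitude; see \cite[Section 2.3]{BCNT}.
For all real $s$, including $0$, taking absolute values in \eqref{eq:integral} and using \eqref{eq:amplitude} recovers the bound of \cite{HT} in the form
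\[
\left|\langle\pi_{is/2,\epsilon}(a_r)e_\mu,e_\nu\rangle\right|\leq\frac4\pi(1+r)\,\expe^{-r}
\qquad\forall r\in\Rplus .
\]

\section{The discrete series}

In this section we use a Cayley transform to identify $G$ with $\mathrm{SU}(1,1)$, in such a way that $K$ becomes the diagonal subgroup.
A general element $x$ and the element $a_r$ then take the form
\[
x=\begin{pmatrix}\gamma&\bar\delta\\ \delta&\bar\gamma\end{pmatrix}
\qquad\text{and}\qquad
a_r=\begin{pmatrix}\cosh r&\sinh r\\ \sinh r&\cosh r\end{pmatrix},
\]
where $|\gamma|^2-|\delta|^2=1$.
For each positive integer $\ell$, let $\Hil_\ell$ be the Hilbert space of holomorphic functions on the unit disc with orthonormal basis
\[
e_m(z) \coloneqq \binom{m+\ell-1}{m}^{1/2}z^m,
\qquad m\in\N .
\]

\subsection{The holomorphic series}

The formula
\[
\pi_\ell^+(x)f(z) \coloneqq (\bar\gamma-\delta z)^{-\ell}f\Bigl(\frac{\gamma z-\bar\delta}{\bar\gamma-\delta z}\Bigr)
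\]
defines a unitary representation of $G$ on $\Hil_\ell$; see \cite[\S9]{Bargmann}.
The limiting case $\ell=1$ is included.
The element $\diag(\gamma,\bar\gamma)$ of $K$ multiplies $e_m$ by $\gamma^{\ell+2m}$.

\begin{theorem}\label{thm:discrete}
Suppose that $\ell$ is a positive integer and $m,n\in\N$. Then
\[
\left|\langle\pi_\ell^+(a_r)e_n,e_m\rangle\right|\leq(\cosh r)^{-1}
\qquad\forall r\in\Rplus .
\]
\end{theorem}

The proof rests on a classical fact, which underlies Bargmann's model \cite{Bargmann2} of the representations of $\mathrm{SU}(2)$.
We shall use it again in Section 5.

\begin{lemma}\label{lem:rotation}
Let $(U,V)=(X,Y)R$, where $R$ is a real orthogonal $2\times2$ matrix, and let $a,b\in\N$.
If $U^aV^b=\sum_{j,l}c_{j,l}X^jY^l$, then
\[
\sum_{j,l}j!\,l!\,c_{j,l}^2=a!\,b! .
\]
\end{lemma}

\begin{proof}
With respect to the measure on $\C^2$ with density $\pi^{-2}\expe^{-|X|^2-|Y|^2}$, the monomials $X^jY^l$ are orthogonal and have squared norms $j!\,l!$.
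This measure is invariant under $R$, so $U^aV^b$ and $X^aY^b$ have the same norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Put $c \coloneqq (\cosh r)^{-1}$ and $t \coloneqq \tanh r$, so that $c^2+t^2=1$.
The coefficient of $z^m$ in $\pi_\ell^+(a_r)z^n$ is
\[
b_{m,n} \coloneqq \frac{1}{2\pi i}\oint\frac{(z\cosh r-\sinh r)^n}{(\cosh r-z\sinh r)^{n+\ell}}\,\frac{\mathrm{d}z}{z^{m+1}}\,,
\]
the integral being taken around a small loop about $0$.
Substitute $z=X/(tX+c)$.
Then $\mathrm{d}z=c\,(tX+c)^{-2}\dd X$, while
\[
z\cosh r-\sinh r=\frac{cX-t}{tX+c}
\qquad\text{and}\qquad
\cosh r-z\sinh r=\frac{1}{tX+c}\,.
\]
Consequently
\[
b_{m,n}=\frac{c}{2\pi i}\oint(cX-t)^n(tX+c)^{m+\ell-1}\,\frac{\mathrm{d}X}{X^{m+1}}\,,
\]
which is $c$ times the coefficient of $X^mY^{n+\ell-1}$ in $(cX-tY)^n(tX+cY)^{m+\ell-1}$.
Keeping one term of the sum in Lemma \ref{lem:rotation}, we conclude that
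\[
\left|\langle\pi_\ell^+(a_r)e_n,e_m\rangle\right|^2
=\frac{m!\,(n+\ell-1)!}{n!\,(m+\ell-1)!}\,b_{m,n}^2\leq c^2 . \qedhere
\]
\end{proof}

\subsection{The antiholomorphic series}

The representation $\pi_\ell^-$ is given by $\pi_\ell^-(x) \coloneqq \pi_\ell^+(\bar x)$, where the bar conjugates each entry of $x$.
Since $a_r$ is real, $\pi_\ell^-(a_r)=\pi_\ell^+(a_r)$, and Theorem \ref{thm:discrete} holds for $\pi_\ell^-$ as well.
The element $\diag(\gamma,\bar\gamma)$ now multiplies $e_m$ by $\gamma^{-\ell-2m}$.

\section{From pointwise to integral estimates}

The passage to arbitrary vectors is by Parseval's identity, as in \cite[Proposition 4.1]{BCNT}.
We formulate it for a torus of any dimension, so that it also applies in Section 5.

\begin{proposition}\label{prop:parseval}
Let $\tau$ be a unitary representation of a torus $T$ on a Hilbert space $\Hil$.
Assume that $\Hil$ has an orthonormal basis $(e_\mu)$ such that $\tau(t)e_\mu=\chi_\mu(t)e_\mu$, where the $\chi_\mu$ are distinct characters of $T$.
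Then
\[
\left(\int_T\int_T\left|\langle\tau(t_1)S\tau(t_2)\xi,\eta\rangle\right|^2\dd t_1\dd t_2\right)^{1/2}
\leq\sup_{\mu,\nu}\left|\langle Se_\mu,e_\nu\rangle\right|\,\|\xi\|\,\|\eta\|
\]
for all bounded operators $S$ on $\Hil$ and all $\xi,\eta\in\Hil$.
\end{proposition}

\begin{proof}
Both sides are continuous in $\xi$ and $\eta$, so we may take these to be finite sums $\sum_\mu b_\mu e_\mu$ and $\sum_\nu c_\nu e_\nu$.
Then
\[
\langle\tau(t_1)S\tau(t_2)\xi,\eta\rangle
=\sum_{\mu,\nu}b_\mu\bar c_\nu\langle Se_\mu,e_\nu\rangle\,\chi_\nu(t_1)\chi_\mu(t_2).
\]
The characters of $T\times T$ that appear here are orthonormal.
Hence the double integral is equal to $\sum_{\mu,\nu}|b_\mu|^2|c_\nu|^2|\langle Se_\mu,e_\nu\rangle|^2$.
\end{proof}

In each of the three series, $K$ acts on our basis vectors by distinct characters.
Taking $T=K$ and $S=\pi(a_r)$, we deduce the main result from Theorems \ref{thm:principal}, \ref{thm:complementary} and \ref{thm:discrete}.

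\begin{corollary}
The estimate \eqref{eq:main} holds for all the representations in \eqref{eq:B}, with $C_1=7$ and $C_2=1$.
\end{corollary}

\section{The metaplectic representation}

From now on, $G$ is $\mathrm{Sp}(n,\R)$ and $K$ is $G\cap\mathrm{O}(2n)$.
We identify $K$ with $\mathrm{U}(n)$ as usual, and write $\T^n$ for its diagonal torus.
The metaplectic representation $\rho$ is a projective unitary representation of $G$ on $L^2(\R^n)$.

The normalised Hermite functions $h_j$ on $\R$ are determined by
\begin{equation}\label{eq:generating}
H_X(x) \coloneqq \sum_{j\in\N}h_j(x)\frac{X^j}{\sqrt{j!}}
=\pi^{-1/4}\exp\Bigl(-\frac{x^2}{2}+\sqrt2\,xX-\frac{X^2}{2}\Bigr),
\end{equation}
and this series converges in $L^2(\R)$ for all $X\in\R$.
Their tensor products $h_\beta$, where $\beta\in\N^n$, are an orthonormal basis of $L^2(\R^n)$.
For $\lambda\in\Rplus$, define the unitary operator $D_\lambda$ on $L^2(\R)$ by $D_\lambda f(x) \coloneqq \lambda^{-1/2}f(x/\lambda)$.

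We need the following descriptions of metaplectic operators, each valid up to a scalar of modulus $1$; see \cite[Chapter 4]{Folland}.
\begin{itemize}
\item If $g=\diag(\lambda_1,\dots,\lambda_n,\lambda_1^{-1},\dots,\lambda_n^{-1})$, where each $\lambda_j$ is positive, then $\rho(g)$ is $D_{\lambda_1}\otimes\dots\otimes D_{\lambda_n}$.
\item If $t=\diag(\expe^{i\theta_1},\dots,\expe^{i\theta_n})\in\T^n$, then $\rho(t)$ is the operator $\tau(t)$ that multiplies each $h_\beta$ by $\expe^{-i\beta\cdot\theta}$.
\end{itemize}
Other conventions invert $g$ or $t$, which has no effect on what follows.

The next theorem implies \cite[Theorem 5.1]{BCNT}, since $2\lambda/(1+\lambda^2)\leq2/\lambda$.

\begin{theorem}\label{thm:metaplectic}
Suppose that $g=\diag(\lambda_1,\dots,\lambda_n,\lambda_1^{-1},\dots,\lambda_n^{-1})$, where each $\lambda_j$ is positive, and that $\xi,\eta\in L^2(\R^n)$. Then
\[
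\left(\int_{\T^n}\int_{\T^n}\left|\langle\rho(t_1gt_2)\xi,\eta\rangle\right|^2\dd t_1\dd t_2\right)^{1/2}
\leq\prod_{j=1}^n\Bigl(\frac{2\lambda_j}{1+\lambda_j^2}\Bigr)^{1/2}\|\xi\|_2\,\|\eta\|_2 .
\]
Equality holds when $\xi$ and $\eta$ are both the Gaussian $h_{(0,\dots,0)}$.
\end{theorem}

We derive this from an identity in one dimension.

\begin{lemma}\label{lem:hermite}
Suppose that $\lambda\in\Rplus$ and $N\in\N$. Then
\[
\sum_{j+l=N}\left|\langle D_\lambda h_j,h_l\rangle\right|^2=
\begin{cases}
2\lambda/(1+\lambda^2)&\text{if $N$ is even},\\
0&\text{if $N$ is odd}.
\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:metaplectic}]
By the lemma, $|\langle D_\lambda h_j,h_l\rangle|^2\leq2\lambda/(1+\lambda^2)$, with equality when $j=l=0$.
The number $|\langle\rho(g)h_\beta,h_\gamma\rangle|$ is a product of $n$ such one-dimensional coefficients, in absolute value.
Further, $\rho(t_1gt_2)$ and $\tau(t_1)\rho(g)\tau(t_2)$ differ by a scalar of modulus $1$.
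Proposition \ref{prop:parseval} therefore gives the inequality.
The case of equality follows because $\tau$ fixes the Gaussian.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hermite}]
Put $\kappa \coloneqq 2\lambda/(1+\lambda^2)$.
By \eqref{eq:generating} and a Gaussian integral, for all real $X$ and $Y$,
\begin{align*}
\sum_{j,l\in\N}\langle D_\lambda h_j,h_l\rangle\frac{X^jY^l}{\sqrt{j!\,l!}}
&=\lambda^{1/2}\int_\R H_X(x)H_Y(\lambda x)\dd x \\
&=\kappa^{1/2}\exp\Bigl(\frac{(X+\lambda Y)^2}{1+\lambda^2}-\frac{X^2+Y^2}{2}\Bigr).
\end{align*}
In the orthonormal coordinates
\[
P \coloneqq \frac{X+\lambda Y}{(1+\lambda^2)^{1/2}}
\qquad\text{and}\qquad
Q \coloneqq \frac{\lambda X-Y}{(1+\lambda^2)^{1/2}}\,,
\]
the exponent is $(P^2-Q^2)/2$.
This is $UV$, where $U \coloneqq (P+Q)/\sqrt2$ and $V \coloneqq (P-Q)/\sqrt2$ are again orthonormal coordinates.
So the series has no terms of odd degree, and its part of degree $2m$ is $\kappa^{1/2}U^mV^m/m!$.
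Now apply Lemma \ref{lem:rotation} with $a=b=m$.
\end{proof}

The two consequences drawn in \cite[Corollary 5.3 and Theorem 5.4]{BCNT} now hold with explicit constants.
These constants are attained by the Gaussian, which is an eigenvector of $\rho(k)$ for every $k\in K$.

\begin{corollary}\label{cor:K}
Suppose that $g\in G$ has singular values $\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}$, and that $\xi,\eta\in L^2(\R^n)$. Then
\[
\left(\int_K\int_K\left|\langle\rho(k_1gk_2)\xi,\eta\rangle\right|^2\dd k_1\dd k_2\right)^{1/2}
\leq\prod_{j=1}^n\Bigl(\frac{2\lambda_j}{1+\lambda_j^2}\Bigr)^{1/2}\|\xi\|_2\,\|\eta\|_2 .
\]
\end{corollary}

\begin{proof}
The integral depends only on the double coset $KgK$, and this contains a diagonal matrix as in Theorem \ref{thm:metaplectic}.
Take $g$ to be that matrix.
Replace $k_1$ by $k_1t_1$ and $k_2$ by $t_2k_2$, which does not alter the integral, and average over $t_1,t_2\in\T^n$.
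For fixed $k_1$ and $k_2$, this average is bounded by Theorem \ref{thm:metaplectic}, applied to $\rho(k_2)\xi$ and $\rho(k_1)^*\eta$.
\end{proof}

\begin{theorem}
Suppose that $t\in\R$ and $\xi,\eta\in L^2(\R^n)$. Then
\[
\left(\int_K\int_K\left|\langle\expe^{it\Delta}\rho(k_1)\xi,\rho(k_2)\eta\rangle\right|^2\dd k_1\dd k_2\right)^{1/2}
\leq(1+t^2)^{-n/4}\,\|\xi\|_2\,\|\eta\|_2 .
\]
\end{theorem}

\begin{proof}
The propagator $\expe^{it\Delta}$ is a unimodular multiple of $\rho(g_t)$, where $g_t$ acts by the matrix $\left(\begin{smallmatrix}1&2t\\0&1\end{smallmatrix}\right)$ on each of the $n$ pairs of conjugate coordinates; see \cite[Chapter 4]{Folland}.
The singular values $\lambda^{\pm1}$ of this matrix satisfy $\lambda^2+\lambda^{-2}=2+4t^2$, so $2\lambda/(1+\lambda^2)=(1+t^2)^{-1/2}$.
The result is now a case of Corollary \ref{cor:K}.
\end{proof}

\end{document}
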